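\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{Multifractal Structure of the Isobaths\\ of a Multi-Affine Sea-Bottom Topography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling of the lines of equal depth is determined exactly for a class of homogeneous multi-affine random surfaces. The generalized dimensions of an isobath are related to the generalized Hurst exponents of the depth-depth correlation function by $D_q=2-H_{1-q}$. We prove this for $0\le q\le2$ at all non-extremal depths simultaneously. At almost every depth it holds from a negative value of $q$ up to an explicit transition point, beyond which $D_q$ is also found. We also obtain the Hausdorff singularity spectrum of the surface along every such isobath. The results extend to level surfaces in any higher dimension.
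\end{abstract}

\noindent Keywords: sea-bottom topography, isobath, depth-depth correlation function, multifractals, generalized dimension, spectrum

\bigskip

Since Mandelbrot's work on coastlines and relief [1], the roughness of a landscape has been described by a Hurst exponent $H$, and its contour sets by the fractal dimension $D_f=2-H$. For fractional Brownian surfaces this relation is a theorem [2,3]. Measured topography, however, is multi-affine [4,5]: the $q$th moment of the height differences has its own exponent $H_q$. A contour set in turn has a family of generalized dimensions $D_q$ and a spectrum $f(\alpha)$ [6]. One must then ask which $H_q$ enters $D_f$, and what determines the other $D_q$.

Both families have been studied numerically. Kim and Kong [7] measured $H_2$, $H_3$ and $H_4$ for the sea bottom near Pusan, computed $D_q$ for narrow bands of depth, and inferred $H\approx0.65$ from $D_0=2-H$. Hosseinabadi \emph{et al.} [8] simulated cascade surfaces and found that the generalized dimensions of their contours depend on $q$. Neither work gives a formula connecting the two families. The special role of the first moment in the dimension of an interface is familiar from phenomenological arguments in turbulence [9].

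The closest rigorous result is due to Jin [10], who studied independent cascade functions of one variable with singularity spectrum $\mathcal D(h)$. He proved that the points of H\"older exponent $h$ on a section of the graph have dimension $\mathcal D(h)-h$, for almost every \emph{direction} of the section and almost every position with respect to a measure depending on $h$. The horizontal direction, which gives the actual level sets, was left open. For prevalent $H$-H\"older functions of one variable, the dimension $1-H$ is known to occur on a set of levels of positive measure [11]. For general H\"older functions the dimension can vary with the level in an almost arbitrary way [12], so a result for all levels needs some hypothesis on the surface.

In this paper we solve the horizontal problem for cascade surfaces in $d\ge2$ dimensions. We prove the formula $\mathcal D(h)-h$ for all levels and all admissible $h$ at once, and we derive the relation $D_q=d-H_{1-q}$. To our knowledge neither has been established before for a multi-affine surface. The sea bottom corresponds to $d=2$.

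We begin with the surface, a stationary version of the wavelet cascades of [13,14]. Fix an integer $b\ge2$ and numbers $0<h_-\le h_+<1$. The depth at $x\in\mathbb R^d$ is
\begin{equation}
X(x)=\sum_{j\ge0}a_j(x)\,G_j(b^jx),\qquad a_j(x)=\prod_{i=0}^{j-1}W_i(b^ix),
\end{equation}
with $a_0=1$. The $W_j$ and $G_j$ are mutually independent copies of two stationary random fields $W$ and $G$, which satisfy the following conditions.
\begin{itemize}
\item[(A)] The restrictions of either field to two sets at distance at least $1$ are independent.
\item[(B)] $b^{-h_+}\le W\le b^{-h_-}$, and $W$ has a non-random Lipschitz constant.
\item[(C)] $G(0)$ has a symmetric unimodal density bounded by $\rho$. The norm $\sup|G|+\operatorname{Lip}G$ on the unit cube has an exponential tail.
\end{itemize}
For example, $G$ may be Gaussian white noise smoothed by a radial bump of radius $1/2$. One may take $-\log_bW=\psi(\min(V,1/2))$, where $V$ is the distance to a Poisson point process and $\psi$ is any Lipschitz function with values in $[h_-,h_+]$. The surface is then homogeneous and isotropic. By varying $\psi$ and the intensity, the law of $-\log_bW(0)$ can approximate any law on $[h_-,h_+]$.

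Put $\zeta(q)=-\log_b\E\,W(0)^q$. This function is smooth and concave, with slopes in $[h_-,h_+]$. Lemma 1 below shows that the depth-depth correlation function satisfies
\begin{equation}\label{corr}
C_q(r)=\E|X(x+r)-X(x)|^q\asymp|r|^{qH_q},\qquad H_q=\zeta(q)/q,
\end{equation}
for $q>-1$ and $0<|r|\le1$. Here $\asymp$ means equality up to bounded factors, and $H_0=\zeta'(0)$. For $q\le-1$ the same law holds with the increment replaced by the oscillation $\osc_QX=\max_QX-\min_QX$ over a box $Q$.

Next we define the generalized dimensions. Let $U=[0,1]^d$, and let $\cQ_n$ be the set of closed grid boxes of side $\epsilon=b^{-n}$ in $U$. The isobath at depth $y$ is $Z_y=\{x\in U:X(x)=y\}$. As in [7], a box is weighted by the area of a depth band in it, but we let the band shrink:
\begin{equation}\label{mu}
\mu_y(Q)=\lim_{\delta\to0}\frac1{2\delta}\,\big|\{x\in Q:|X(x)-y|\le\delta\}\big| .
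\end{equation}
This is the local time of $X$. With $p_i=\mu_y(Q_i)/\mu_y(U)$, set
\begin{equation}
D_q=\lim_{n\to\infty}\frac1{q-1}\,\frac{\ln\sum_ip_i^q}{\ln\epsilon}.
\end{equation}
The sum runs over the boxes $Q_i\in\cQ_n$ that meet $Z_y$, with $0^0=1$, and $D_1=\lim\sum_ip_i\ln p_i/\ln\epsilon$. The H\"older exponent of the surface is $h(x)=\liminf_{r\to0}\ln\osc_{B(x,r)\cap U}X/\ln r$.

The answer is expressed through
\begin{gather}
F(h)=\mathcal D(h)-h,\qquad \mathcal D(h)=d+\inf_{s\in\mathbb R}\,[sh-\zeta(s)],\\
\tau(q)=d(q-1)+\zeta(1-q),\qquad\alpha_q=d-\zeta'(1-q),\\
f_q=q\alpha_q-\tau(q)=F(\zeta'(1-q)),
\end{gather}
and the two thresholds
\[
q_-=-\frac{h_-}{d-h_-}\in(-1,0),\qquad q_+=\sup\{q\ge0:f_q>0\}.
\]
Since $f_q=d-\zeta(1-q)-q\zeta'(1-q)$, the bounds on the slopes give $f_q>0$ on $[q_-,d]$. Also $f_q$ is nonincreasing for $q\ge0$, and $d<q_+\le\infty$. We call $y$ \emph{interior} if $\min_UX<y<\max_UX$.

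\head{Theorem.}\emph{Let $d\ge2$ and assume (A)--(C). With probability one the following statements hold.}

\smallskip\noindent(a) \emph{For every interior $y$, eq.~\eqref{mu} defines a finite nonzero measure on $Z_y$. The Hausdorff and box dimensions of $Z_y$ both equal $d-H_1$, and for $0\le q\le d$,}
\begin{equation}\label{main}
D_q=d-H_{1-q}.
\end{equation}

\noindent(b) \emph{For every interior $y$ and every $h$ with $F(h)\ge0$,}
\begin{equation}\label{spec}
\dim_H\{x\in Z_y:h(x)=h\}=F(h).
\end{equation}
\emph{The subset on which also $\ln\mu_y(B(x,r))/\ln r\to d-h$ as $r\to0$ is nonempty and has the same dimension.}

\smallskip\noindent(c) \emph{For Lebesgue almost every interior $y$, eq.~\eqref{main} holds for all real $q\in(q_-,q_+]$, and}
\begin{equation}\label{frozen}
D_q=\frac{q}{q-1}\,\alpha_{q_+}\qquad(q>q_+).
\end{equation}
\emph{For such $y$, no point of $Z_y$ has an exponent $h$ with $F(h)<0$.}

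\medskip
The order $1-q$ has a simple heuristic origin. A box whose depths span a range $a$ meets a given isobath with probability of order $a$, and then carries a mass of order $\epsilon^d/a$. Its mean contribution to $\sum p_i^q$ is therefore $\epsilon^{dq}a^{1-q}$. The proof must show that a single isobath realizes this mean, and must control the boxes that the isobath barely touches.

The upper estimates below use Berman's Fourier method and the moment method for local times (see [15]). We pass to all levels through a fine net and a union bound, as is done for slices of random measures in [16]. The main step is Lemma 4. For $d\ge2$ an isobath separating two regions must cross many parallel segments [12, Lemma 2.1], and we use these crossings as independent trials of a second moment argument.

We first fix notation. The pair $(W_j(b^j\cdot),G_j(b^j\cdot))$ is called layer $j$. Let $\cF_n$ be generated by the layers $j<n$, and let $X_n$ be the sum of the terms $j<n$ in eq.~(1). Then $a_n$ and $X_n$ are $\cF_n$-measurable. For $Q\in\cQ_n$ let $x_Q$ be its lowest vertex and $a(Q)=a_n(x_Q)$. The letter $C$ denotes constants that depend only on the model. ``Eventually'' means with probability one, for all large $n$ and all $Q\in\cQ_n$. Terms $o(n)$ may depend on the sample, and are uniform in boxes and levels unless stated otherwise. Three facts will be used repeatedly.
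\begin{itemize}
\item By (B), $\ln a_n$ is $Cb^n$-Lipschitz. Hence $a_n$ changes by a bounded factor over distances of order $b^{-n}$.
\item By (A), the values at $x$ of the layers $j\ge k$ are independent of $\cF_k$ and of all values of the layers at distance at least $b^{-k}$ from $x$.
\item Given all the fields except $G_k$, the variable $X(x)$ has a density bounded by $\rho/a_k(x)$. The same holds for $X_n(x)$ if $n>k$.
\end{itemize}

\head{Lemma 1.}\emph{Eq.~\eqref{corr} holds, and $\E(\osc_QX)^q\asymp b^{-n\zeta(q)}$ for $Q\in\cQ_n$ and each real $q$. Eventually}
\begin{equation}\label{reg}
\begin{gathered}
\operatorname{Lip}(X_n|_Q)\le n^3b^na(Q),\qquad\sup_Q|X-X_n|\le n^3a(Q),\\
n^{-2}a(Q)\le\osc_QX\le n^3a(Q).
\end{gathered}
\end{equation}
\emph{In particular $h(x)=\liminf_n(-n^{-1}\log_ba_n(x))$ for all $x\in U$.}

\pf Let $\kappa=\min(h_-,1-h_+)$. We have $a_j\le a_nb^{-\kappa(j-n)}$ for $j\ge n$, and $b^ja_j\le b^na_nb^{-\kappa(n-j)}$ for $j\le n$. Thus $b^{-n}\operatorname{Lip}(X_n|_Q)$, $\sup_Q|X-X_n|$ and $\osc_QX$ are all at most
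\begin{equation}\label{K}
Ca(Q)\sum_{j\ge0}b^{-\kappa|j-n|}K_j(Q),
\end{equation}
where $K_j(Q)$ is the largest norm of $G_j$ on the unit lattice cubes that meet $b^jQ$. By (C) and the Borel--Cantelli lemma, $K_j(U)=O(j^2)$ almost surely. This gives the upper bounds in \eqref{reg}. Each $L^l$ norm of $K_j(Q)$ is $O(1+|j-n|)$, so every moment of the sum in \eqref{K} is bounded uniformly in $n$. That sum is independent of the $W_j$.

Now condition on all fields except $G_{n+j}$. The $b^{jd}$ values $X(x_R)$, for $R\in\cQ_{n+j}$ inside $Q$, become independent, with densities at most $Cb^j/a(Q)$. Comparing each with the first gives
\[
\PP\big(\osc_QX\le b^{-j}a(Q)/C\ \big|\ (W_i)\big)\le2^{1-b^{jd}}.
\]
Choosing $n\le b^j<bn$ and summing over $Q$ and $n$ gives the lower bound in \eqref{reg}. The same inequality bounds all negative conditional moments of $\osc_QX/a(Q)$. Since $\E\,a(Q)^q=b^{-n\zeta(q)}$, the oscillation moments follow.

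Finally let $b^{-n}\le|r|<b^{1-n}$. Given the $W_j$, the ratio $(X(x+r)-X(x))/a_n(x)$ has density at most $\rho$, and bounded moments by the argument for \eqref{K}. Its $q$th absolute moment is therefore bounded above and below for each $q>-1$. This proves \eqref{corr}.\done

\head{Lemma 2.}\emph{Let $R\in\cQ_m$ and $N\ge m$. For each $Q\in\cQ_N$ inside $R$, let $Y_Q$ be a function of the values of the layers at $x_Q$. Suppose that, for a constant $A$,}
\[
0\le Y_Q\le A,\qquad\E(Y_Q|\cF_k)\le Ab^{-(N-k)d}\quad(m\le k\le N).
\]
\emph{Then $\E(\sum_QY_Q)^l\le(Cl(N+1)A)^l$ for every integer $l\ge1$.}

\pf Fix $Q_1,\dots,Q_{l-1}$ and sum $\E(Y_{Q_1}\cdots Y_{Q_l})$ over $Q_l$. If $Q_l$ repeats an earlier box, use $Y_{Q_l}\le A$. Otherwise let $k\in[m,N]$ be the least integer such that $x_{Q_l}$ is at distance at least $b^{-k}$ from all earlier vertices. Given $\cF_k$ and the values at those vertices, $Y_{Q_l}$ has mean at most $Ab^{-(N-k)d}$. At most $Clb^{(N-k)d}$ boxes have a given $k$. The sum is thus at most $Cl(N+1)A\,\E(Y_{Q_1}\cdots Y_{Q_{l-1}})$, and induction completes the proof.\done

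Suppose that $A$ is polynomial in $N$ and that $b^{O(N)}$ such sums are given for each $N$. Markov's inequality with large $l$ and the Borel--Cantelli lemma then show that, almost surely, all of them are at most $b^{o(N)}$. We use Lemma 2 in this form.

\head{Lemma 3.}\emph{Almost surely the limit \eqref{mu} exists for all $y$ and all boxes. There is $\gamma>0$ such that eventually, for all $y$ and $y'$,}
\begin{gather}
|\mu_y(Q)-\mu_{y'}(Q)|\le b^{dn}|y-y'|^\gamma,\label{hold}\\
\mu_y(Q)\le b^{-nd+o(n)}/a(Q).\label{up}
\end{gather}

\pf By unimodality, the characteristic function of $G(0)$ has modulus at most $\min(1,2\rho/|t|)$. For $x\ne x'$ in $U$, use the first three layers $j$ with $b^{-j}\le|x-x'|$. Their values $G_j(b^jx)$ are independent of everything else in $X(x)-X(x')$, so
\[
|\E\,e^{it(X(x)-X(x'))}|\le C(1+|t|\,|x-x'|^{h_+})^{-3}.
\]
Choose $0<\gamma<1/2$ with $(1+\gamma)h_+<1$. Since $d\ge2$,
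\[
\E\int_{\mathbb R}(1+|t|)^{1+2\gamma}\Big|\int_Qe^{itX(x)}dx\Big|^2dt\le C\iint_{U^2}\frac{dx\,dx'}{|x-x'|^{2(1+\gamma)h_+}}<\infty.
\]
By the Sobolev embedding, the image under $X$ of Lebesgue measure on $Q$ has a $\gamma$-H\"older density, which is $y\mapsto\mu_y(Q)$. Its H\"older norm exceeds $b^{dn}$ with probability at most $Cb^{-2dn}$. Summing over $Q$ and $n$ proves \eqref{hold}.

Fix integers $K\ge3d/\gamma$ and $K'>K/h_-$. By \eqref{hold}, for $\delta\le b^{-Kn}$,
\begin{equation}\label{avg}
\Big|\mu_y(Q)-\frac1{2\delta}\big|\{x\in Q:|X(x)-y|\le\delta\}\big|\Big|\le b^{-2dn}.
\end{equation}
Take $\delta=b^{-Kn}$ and $N=K'n$. Eventually $X$ oscillates by at most $\delta$ on each box of $\cQ_N$. For $y'\in\delta\mathbb Z\cap[-n,n]$ and $R\in\cQ_N$ inside $Q$, put
\[
Y_R=\delta^{-1}b^{-(N-n)d}a_n(x_R)\,\mathbf 1\{|X(x_R)-y'|\le3\delta\}.
\]
Then $Y_R\le a_N(x_R)/\delta\le1$. For $n\le k\le N$,
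\[
\E(Y_R|\cF_k)\le6\rho\,b^{-(N-n)d}\frac{a_n(x_R)}{a_k(x_R)}\le6\rho\,b^{-(N-k)d}.
\]
Lemma 2 gives $\sum_RY_R\le b^{o(n)}$ for all $Q$ and $y'$. If $|y-y'|\le\delta$, the band average in \eqref{avg} is at most $Cb^{-nd}a(Q)^{-1}\sum_RY_R$. Since $X$ is bounded on $U$, this proves \eqref{up}.\done

The numbers $\mu_y(Q)$ are additive under subdivision and vanish when $Q$ misses $Z_y$. By \eqref{up} and $h_+<1$, the faces of the boxes carry no mass. Hence $\mu_y$ is a finite measure on $Z_y$.

We now turn to the lower estimates. We say that $y$ \emph{crosses} $Q\in\cQ_n$ if
\[
\min_QX+n^{-3}a(Q)\le y\le\max_QX-n^{-3}a(Q).
\]
Write $N=n+\lceil n^{1/2}\rceil$ and $u=\lceil n^{1/3}\rceil$.

\head{Lemma 4.}\emph{Fix $s$ such that $h=\zeta'(s)$ satisfies $F(h)>0$. Eventually, for every $y$ that crosses $Q$, there are at least $b^{(N-n)F(h)-Cu}$ boxes $R\in\cQ_N$ inside $Q$ that are crossed by $y$ and satisfy}
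\begin{equation}\label{amp}
\big|\log_b(a(R)/a(Q))+(N-n)h\big|\le Cu.
\end{equation}
\emph{The constant $C$ does not depend on $s$. Moreover, almost surely, every interior $y$ crosses boxes of arbitrarily small size.}

\pf Put $m=n+(d+4)u$, $k=N-m$, $c=1/(16\rho)$ and $F=F(h)$. Note that $\sqrt k=o(u)$, $u=o(k)$ and $d-F=h+\zeta(s)-sh$. In Steps 1 and 2, $y$ is fixed and the terms $o(u)$ are non-random.

Call $S\in\cQ_{m+u}$ a \emph{seed} for $y$ if $|X_m-y|\le ca_m$ on $S$. This property is $\cF_m$-measurable. For $R\in\cQ_N$ inside a seed, let $x=x_R$ and $x'=x+b^{-N}e_1$. Call $R$ \emph{good} if
\begin{itemize}
\item[(i)] $|\log_b(a_j(x)/a_m(x))+(j-m)h|\le\sqrt k$ for $m\le j\le N$;
\item[(ii)] $|X_N(x)-y|\le ca_N(x)$;
\item[(iii)] $X(x)-y$ and $X(x')-y$ have opposite signs, and their moduli are at least $ca_N(x)$ and $ca_N(x')$ respectively.
\end{itemize}
Let $T$ be the number of good boxes in $S$. In Steps 1 and 2 all probabilities are conditional on $\cF_m$.

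\smallskip\emph{Step 1: first moment.} Tilt the law of each multiplier at $x$ by the density $W^sb^{\zeta(s)}$. Under the tilted law the variables $-\log_bW_j(b^jx)$ are independent, with mean $h$ and variance at most $1/4$. By Kolmogorov's maximal inequality, (i) has tilted probability at least $3/4$. Undoing the tilt gives
\[
\PP(\mathrm i)\ge b^{-k(\zeta(s)-sh)-o(u)}.
\]

Given all the $W_j$, the variable $(X_N(x)-X_m(x))/a_m(x)$ is a sum of independent symmetric unimodal variables. It is therefore symmetric and unimodal, by Wintner's theorem [17]. Its density is at most $\rho$ and its mean modulus is at most $C$. It thus has mass at most $1/4$ in $[-2c,2c]$ and at most $1/4$ outside $[-4C,4C]$. By unimodality its density is at least $1/(16C)$ on $[-2c,2c]$. Since $S$ is a seed, on the event (i) the conditional probability of (ii) is at least
\[
\frac{c\,a_N(x)}{8C\,a_m(x)}=b^{-kh-o(u)}.
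\]

Condition further on $\cF_N$. The remainders $X-X_N$ at $x$ and $x'$ are independent and symmetric, with densities at most $\rho/a_N(x)$ and $\rho/a_N(x')$. With probability at least $7/8$ we have $|X(x')-y|\ge ca_N(x')$. With probability at least $3/8$ the remainder at $x$ then has the sign opposite to $X(x')-y$ and modulus at least $2ca_N(x)$. So on (ii), condition (iii) has probability at least $1/4$. The seed contains $b^{(k-u)d}$ boxes $R$, and hence
\begin{equation}\label{first}
\E T\ge b^{kF-du-o(u)}.
\end{equation}

\emph{Step 2: second moment.} Let $m\le j\le N$. Condition (i) implies
\[
|\log_b(a_N(x)/a_j(x))+(N-j)h|\le2\sqrt k .
\]
By the same tilt, this event has probability at most $b^{-(N-j)(\zeta(s)-sh)+o(u)}$ given $\cF_j$. Given also the multipliers, (ii) has probability at most $Ca_N(x)/a_j(x)$. Therefore
\[
\PP(\text{(i) and (ii)}\,|\,\cF_j)\le b^{-(N-j)(d-F)+o(u)}.
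\]
The bound persists if we also condition on the values of the layers at a point at distance at least $b^{-j}$ from $x$. A given vertex has at most $Cb^{(N-j)d}$ other vertices at distance in $[b^{-j},b^{1-j})$. Using $F>0$, and the case $j=m$ for the first box of a pair, we obtain
\[
\E T^2\le b^{kF-du+o(u)}\sum_{j=m}^Nb^{(N-j)F+o(u)}\le b^{2kF-du+o(u)}.
\]
Together with \eqref{first}, the Paley--Zygmund inequality gives, for large $n$,
\begin{equation}\label{succ}
\PP\big(T\ge b^{kF-(d+1)u}\big)\ge b^{-(d+1)u}.
\end{equation}
We call the seed \emph{successful} if this event occurs.

\smallskip\emph{Step 3: independent trials.} Given $\cF_m$, seeds at mutual distance at least $b^{-m}$ succeed independently. Let $Q\in\cQ_n\cup\{U\}$ and $y'\in b^{-N}\mathbb Z\cap[-n,n]$. Consider the event that $Q$ contains $b^{(d+2)u}$ such separated seeds for $y'$ but no successful seed. Select the seeds by a fixed rule from $\cF_m$. Then \eqref{succ} shows that the event has probability at most $\exp(-b^u)$. There are only $b^{O(n)}$ pairs $(Q,y')$. Hence, almost surely, none of these events occurs for large $n$.

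\smallskip\emph{Step 4: existence of seeds.} Let $y$ cross $Q$, and take a level $y'$ of the net with $|y-y'|\le b^{-N}$. Let $R_+,R_-\in\cQ_{n+u}$ be boxes in $Q$ that contain a maximum and a minimum of $X|_Q$. By \eqref{reg}, on these boxes both $\osc X$ and $|X-X_m|$ are at most $Cn^3b^{-uh_-}a(Q)$. This bound and $b^{-N}$ are both $o(n^{-3}a(Q))$. Thus $X_m>y'$ on $R_+$ and $X_m<y'$ on $R_-$.

Write $R_+=R_-+v$. As $d\ge2$, the ball inscribed in $R_-$ has a diameter orthogonal to $v$. On it choose $b^{(d+2)u}$ points $z$ with spacing $2b^{-m}$, which is possible because its length is $b^{(d+3)u}b^{-m}$. Each segment $[z,z+v]$ lies in $Q$ and contains a zero of $X_m-y'$. By the Lipschitz bound in \eqref{reg}, a box of $\cQ_{m+u}$ in $Q$ containing that zero is a seed for $y'$. These seeds are at mutual distance at least $b^{-m}$, so by Step 3 one of them succeeds.

The good boxes of this seed satisfy \eqref{amp}, by (i) and $m-n=(d+4)u$. They are crossed by $y$, by (iii) and $b^{-N}=o(a(R))$. Their number is at least $b^{(N-n)F-Cu}$, since $F\le d$. For $Q=U$ and any interior $y$, the same construction of seeds works once $n$ is large. This proves the last assertion.\done

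We apply Lemma 4 to all admissible rational $s$ on a single event of probability one. These include $s=0$, because $F(H_0)=d-H_0>0$.

\head{Lemma 5.}\emph{Eventually, for every $y$ that crosses $Q$,}
\begin{equation}\label{low}
\mu_y(Q)\ge b^{-nd-o(n)}/a(Q).
\end{equation}

\pf Iterate Lemma 4 with $s=0$, starting from $Q$, until the generation first reaches a value $M\ge K'n$. The errors $Cu$ add up to $O(n^{5/6})$. We obtain $b^{(M-n)(d-H_0)-o(n)}$ boxes of $\cQ_M$ that meet $Z_y$. On each of them $X$ oscillates by at most
\[
\delta=a(Q)\,b^{-(M-n)H_0+o(n)}\le b^{-Kn}.
\]
They all lie in the band $|X-y|\le\delta$. Their total volume divided by $2\delta$ is $b^{-nd-o(n)}/a(Q)$, and \eqref{avg} gives the claim.\done

In particular $\mu_y(U)>0$ for every interior $y$. We now prove the theorem. Write $\Sigma_n(q)=\sum\mu_y(Q)^q$, summed over the boxes $Q\in\cQ_n$ that meet $Z_y$. For $q\ne1$, eq.~\eqref{main} is equivalent to $\Sigma_n(q)=b^{-n\tau(q)+o(n)}$. Since $\ln\Sigma_n$ is convex in $q$ and $\tau$ is differentiable, the derivatives converge too, and this gives the case $q=1$. By the same convexity, it suffices to bound $\Sigma_n(q)$ from above for a countable dense set of $q$ containing $0$, $d$ and, if it is finite, $q_+$.

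\head{Lower bounds at every level.}Fix an interior $y$ and an $h$ with $F(h)\ge0$. In this paragraph and the next two, $o(n)$ may depend on $y$ and $h$. The function $F$ is concave and upper semicontinuous. It equals $-\infty$ outside the closure of the range of $\zeta'$, and $F(\zeta'(1))=d-\zeta(1)>0$. Hence there are rationals $s_i$ such that $h_i=\zeta'(s_i)\to h$ and $0<F(h_i)\to F(h)$.

Start from a sufficiently small box crossed by $y$, and iterate Lemma 4 along the generations $n_{i+1}=n_i+\lceil n_i^{1/2}\rceil$, using $s_i$ at step $i$. By repeating terms of $(s_i)$ we ensure that the lemma applies at each step. In each box retain exactly $\lceil b^{(n_{i+1}-n_i)F(h_i)-Cu_i}\rceil$ of the boxes it provides, where $u_i=\lceil n_i^{1/3}\rceil$. At generation $n_i$ there are then $b^{n_iF(h)+o(n_i)}$ boxes, each with $a(Q)=b^{-n_ih+o(n_i)}$. They decrease to a nonempty compact subset of $Z_y$. By Lemmas 1, 3 and 5, every point $x$ of this set has $h(x)=h$ and $\mu_y(B(x,r))=r^{d-h+o(1)}$.

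Give equal mass to the retained boxes of each generation. Since $n_{i+1}/n_i\to1$, the resulting measure gives any ball of radius $r$ a mass at most $r^{F(h)-o(1)}$. The mass distribution principle [3] yields the lower bounds in (b). Taking $h=\zeta'(1)$ gives $\dim_HZ_y\ge d-H_1$. For $n_i\le n<n_{i+1}$, consider the boxes of $\cQ_n$ that contain a retained box of generation $n_{i+1}$. There are $b^{nF(h)+o(n)}$ of them, and by \eqref{up} and \eqref{low} each has mass $b^{-n(d-h)+o(n)}$. Thus, whenever $\Sigma_n(q)$ is defined,
\begin{equation}\label{lowsum}
\Sigma_n(q)\ge b^{-n[q(d-h)-F(h)]+o(n)}.
\end{equation}
For $q_-<q\le q_+$ take $h=\zeta'(1-q)$, so that the bracket equals $\tau(q)$. For $q>q_+$ take $h=\zeta'(1-q_+)$, so that it equals $q\alpha_{q_+}$.

\head{Upper bounds at every level.}For fixed $s$ define
\begin{equation}
\nu_n(x)=a_n(x)^{s-1}b^{-n(d-\zeta(s))},\qquad w_n(x)=\frac{\nu_n(x)}{\max_{0\le k\le n}\nu_k(x)}.
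\end{equation}
Both change by a bounded factor on a box of $\cQ_n$. For $y'\in b^{-n}\mathbb Z\cap[-n,n]$ let
\[
Y_Q=w_n(x_Q)\,\mathbf 1\{|X(x_Q)-y'|\le2n^3a(Q)\}\le1.
\]
Use $w_n\le\nu_n/\nu_k$ and integrate first over $G_k$. For $0\le k\le n$ this gives
\[
\E(Y_Q|\cF_k)\le4\rho n^3\,b^{-(n-k)(d-\zeta(s))}\,\E(a_n/a_k)^s=4\rho n^3b^{-(n-k)d}.
\]
By Lemma 2 and \eqref{reg}, almost surely, for all rational $s$ and all $y$,
\begin{equation}\label{w}
\sum_{Q\in\cQ_n,\ Q\cap Z_y\ne\emptyset}w_n(x_Q)\le b^{o(n)}.
\end{equation}

Let $0\le q\le d$ be rational and $s=1-q$. Since $qh_++\zeta(1-q)<d$, we have $\nu_k\le1=\nu_0$ for all $k$, so $w_n=\nu_n$. By \eqref{up},
\begin{equation}\label{mass}
\mu_y(Q)^q\le b^{-n\tau(q)+o(n)}\nu_n(x_Q).
\end{equation}
Summing with \eqref{w} gives $\Sigma_n(q)\le b^{-n\tau(q)+o(n)}$. For $q=0$ this bounds the box dimension by $d-H_1$. Together with the lower bounds, it proves (a).

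Now let $s$ be any rational, let $x\in Z_y$ have $h(x)=h$, and put
\[
\sigma=\max\{0,\ d-\zeta(s)+(s-1)h\}.
\]
By Lemma 1, $\nu_n(x)\ge b^{-n\sigma-o(n)}$ along a subsequence. If the sequence $\nu_n(x)$ is bounded, the same estimate holds for $w_n(x)$. If it is unbounded, then $w_n(x)=1$ infinitely often. In both cases, for each $\eta>0$ and infinitely many $n$, the point $x$ lies in a box $Q\in\cQ_n$ with $w_n(x_Q)\ge b^{-n(\sigma+\eta)}$. By \eqref{w}, at most $b^{n(\sigma+\eta)+o(n)}$ such boxes meet $Z_y$. The set in \eqref{spec} therefore has Hausdorff dimension at most $\sigma$. The infimum of $\sigma$ over rational $s$ is $\max\{0,F(h)\}$, which proves (b).

\head{Upper bounds at almost every level.}The sum
\[
M_n(s)=b^{-n(d-\zeta(s))}\sum_{Q\in\cQ_n}a(Q)^s
\]
has mean $1$, so almost surely $M_n(s)\le n^2$ for large $n$. The levels that meet $Q$ form an interval of length at most $n^3a(Q)$. Hence
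\[
\int\sum_{Q\cap Z_y\ne\emptyset}\nu_n(x_Q)\,dy\le n^3M_n(s)\le n^5.
\]
Apply the Borel--Cantelli lemma to Lebesgue measure in $y$. For almost every $y$, all $s$ in a given countable set, and large $n$, we obtain
\begin{equation}\label{ae}
\sum_{Q\cap Z_y\ne\emptyset}\nu_n(x_Q)\le n^7.
\end{equation}
Since \eqref{mass} holds for every $q\ge0$, this gives $\Sigma_n(q)\le b^{-n\tau(q)+o(n)}$ for all $q\ge0$. For $q>q_+$ use instead $\Sigma_n(q)\le\Sigma_n(q_+)^{q/q_+}$ and $\tau(q_+)=q_+\alpha_{q_+}$. With \eqref{lowsum}, this proves \eqref{frozen}. If $x\in Z_y$ and $F(h(x))<0$, then for some rational $s$ the numbers $\nu_n(x)$ grow exponentially along a subsequence, contradicting \eqref{ae}.

It remains to treat $q_-<q<0$, where barely touched boxes matter. We discard the countably many levels that are extreme values of $X$ on some box. Let $n$ be large, and let $y$ meet $Q\in\cQ_n$. Suppose that $y$ is at least as close to $\max_QX$ as to $\min_QX$; the other case is symmetric. Put $\delta=\max_QX-y>0$. Fix, independently of $y$, nested boxes $R_k\in\cQ_k$ that contain a maximum point of $X|_Q$, with $R_n=Q$. Let $k\ge n$ be the least integer with $k^{-3}a(R_k)\le\delta$.

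We claim that $y$ crosses $R_k$. This is immediate if $k=n$. If $k>n$, minimality and \eqref{reg} give
\[
\delta\le Ck^{-3}a(R_k)\le\tfrac12\osc_{R_k}X .
\]
So $X(R_k)$ contains $[y-\delta,y+\delta]$, and the claim follows. By Lemma 5,
\[
\mu_y(Q)\ge\mu_y(R_k)\ge b^{-kd-o(k)}/a(R_k).
\]
The levels with a given $k$ have measure at most $k^3a(R_k)$, and $a(R_k)\le Ca(Q)b^{-(k-n)h_-}$. Therefore
\begin{align*}
\int_{X(Q)}\mu_y(Q)^q\,dy&\le a(Q)^{1-q}b^{-ndq}\sum_{k\ge n}b^{-(k-n)[h_-+q(d-h_-)]+o(k)}\\
&\le a(Q)^{1-q}b^{-ndq+o(n)},
\end{align*}
because the bracket is positive when $q>q_-$. Summing over $Q$ gives
\[
\int\Sigma_n(q)\,dy\le b^{-n\tau(q)+o(n)}M_n(1-q).
\]
The Borel--Cantelli lemma in $y$ then yields $\Sigma_n(q)\le b^{-n\tau(q)+o(n)}$ for almost every $y$. With \eqref{lowsum}, this completes the proof of (c).\done

For the sea bottom, the theorem gives at every interior depth
\begin{equation}
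D_0=2-H_1,\qquad D_1=2-H_0,\qquad D_2=2-H_{-1}.
\end{equation}
If $W$ is not constant, $\zeta$ is strictly concave and $H_q$ is strictly decreasing. Within this class, therefore, the isobaths have non-constant $D_q$ on $[0,2]$ exactly when the surface is multi-affine. The relation $D_f=2-H_2$, based on the standard deviation of the depth differences, holds only when $W$ is constant. Otherwise it strictly overestimates $D_f$.

These relations can be compared with the values reported in [7]. The exponent inferred there from $D_0$ should be read as $H_1$. Concavity of $\zeta$ gives $H_2\le H_1\le4H_2-3H_3$. With the reported $H_2=0.599$ and $H_3=0.587$, the theorem predicts $1.365\le D_0\le1.401$. The values $1.367$ and $1.372$ found for regions $B$ and $C$ lie in this interval, while the value $1.312$ for region $A$ does not. The comparison is only indicative. Those data use bands of finite width and two box sizes, and the reported $H_4=0.586$ slightly violates concavity.

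In conclusion, the single relation $D_f=2-H$ has been extended to $D_q=2-H_{1-q}$ for a class of multi-affine surfaces, and the spectrum $\mathcal D(h)-h$ has been established on every interior isobath. Our results do not determine $D_q$ for $q\le q_-$. Nor do they cover unbounded multipliers such as log-normal ones. Step 4 of Lemma 4 requires $d\ge2$, so the question of [10] for cascade functions of one variable is not settled here. Since the theorem holds in three dimensions as well, eq.~\eqref{main} also offers a prediction that could be tested on the iso-surfaces of intermittent scalar fields.

\end{document}
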